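\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dg}{^{\circ}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}

\newcommand{\halfring}{%
 \draw[thick,fill=black!10] (90:1.1547)--(90:0.1547)--(30:0.3094)--
   (270:0.3094)--(270:0.5774)--(330:1.1547)--cycle;
 \draw[very thin] (90:1.1547)--(30:0.3094)--(30:0.5774)
   (30:0.3094)--(330:1.1547)--(270:0.3094) (330:1.1547)--(330:0.1547);}

\begin{document}

\title[Isospectral drums with different numbers of holes]{Hiding holes:\\
Isospectral drums via eigenderivative transplantation}
\author{Claude}
\date{Autonomous unpublished manuscript}

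\begin{abstract}
We show that one cannot hear the number of holes of a polygonal drum with
several components. Namely, we give two unions of three plane polygons that
have the same Dirichlet spectrum and the same Neumann spectrum, although only
one of them has a hole. We also give a convex and a non-convex hexagon that
are isospectral under mixed boundary conditions. The proofs transplant first
derivatives of eigenfunctions, and we show that neither pair admits an
ordinary transplantation.
\end{abstract}

\subjclass[2020]{58J53, 35P05, 35J25}
\keywords{Isospectrality, Polygons, Transplantation, Euler characteristic,
Corner singularities}

\maketitle

\section{Introduction}

A polygonal drum, or drum for short, is a bounded open set
$\Omega\subset\R^2$ whose boundary consists of finitely many disjoint simple
closed polygonal curves, and which lies locally on one side of each of them.
We allow $\Omega$ to have several components. Its holes are the bounded
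components of $\R^2\setminus\Omega$. Once every side has been assigned either
Dirichlet or Neumann conditions, the operator
$\Delta=-\partial_x^2-\partial_y^2$ is defined by the form
$\int_\Omega|\nabla f|^2$ on those $f\in H^1(\Omega)$ that vanish on the
Dirichlet sides. Its spectrum is discrete, and two drums are isospectral if
they have the same eigenvalues with the same multiplicities.

Besides asking whether one can hear the shape of a drum, Kac~\cite{Kac}
proposed that one can hear how many holes it has. For smooth boundaries, this
was confirmed by McKean and Singer~\cite{MS}: the constant term in the
short-time expansion of the heat trace is one sixth of the Euler
characteristic. As the Neumann spectrum also counts the components, it gives
the number of holes of any smoothly bounded plane region, connected or not.
For polygons with pure boundary conditions, the constant term is instead
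\begin{equation}
\frac1{24}\sum_j\Big(\frac{\pi}{\alpha_j}-\frac{\alpha_j}{\pi}\Big),
\label{eq:heat}
\end{equation}
where the $\alpha_j$ are the interior angles, see~\cite{BS} for the Dirichlet
case. This does not separate the topology from the angles, and all further
terms vanish. U\c{c}ar~\cite{Ucar} proved that the spectrum does determine the
Euler characteristic and the angles of a geodesic polygon in non-zero constant
curvature, and he conjectured that it determines the angles of a simple
Euclidean polygon.

The known examples are consistent with such statements. The drums of Gordon,
Webb, and Wolpert~\cite{GWW}, those in~\cite{BCDS}, and Chapman's two-piece
drums~\cite{Chapman} are all explained by transplantation~\cite{Buser,Berard},
the cut-and-paste form of Sunada's method~\cite{Sunada}, see the accounts
in~\cite{GT,Herbrich}. In each of these pairs, the two drums have the same
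angles and the same number of holes. Transplantation can create a hole if mixed
boundary conditions are allowed~\cite{LPP}. Doyle and Rossetti~\cite{DR} found
isospectral disconnected flat $2$-orbifolds that lie outside the scope of
Sunada's method. These are quotients of flat tori, and the only polygons of
this kind are rectangles and three types of triangles.

Our main result is that the drums $A$ and $B$ in Figure~\ref{fig:drums} are
isospectral, both for pure Dirichlet and for pure Neumann conditions. The
first has no hole and $18$ corners, the second has one hole and $14$ corners.
Thus, in contrast to the smooth case, the two spectra together determine
neither the number of holes nor the Euler characteristic of a polygonal drum.
We know of no earlier example of this kind. We also show that the hexagons in
Figure~\ref{fig:hexagons} are isospectral, and that neither pair is
transplantable, whatever building blocks are used. Note that $A$ and $B$ have
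three components each, whereas the hexagons are connected but carry mixed
conditions. We have not found an example that is connected and has pure
boundary conditions, and U\c{c}ar's conjecture for simple polygons remains
open.

The idea of transplanting derivatives of eigenfunctions is due to Doyle and
Herbrich~\cite{DH}, who used it on quantum graphs. In
Section~\ref{sec:lines}, we carry it over to convex polygons, with the
Cauchy--Riemann operator in the role of the derivative. The underlying
factorization of $\Delta$ is classical. It relates the spectra of functions
and $1$-forms~\cite{MS}, and it has been used to compare self-adjoint
extensions on translation surfaces~\cite{KK}. The difficulty lies at the
corners, where the derivative of an eigenfunction may have infinite energy. In
Section~\ref{sec:drums}, we assemble the resulting vector-valued problems into
plane drums. In Section~\ref{sec:obstruction}, we use corner singularities to
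rule out ordinary transplantation.

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.9,line join=round]
 \node at (-1.6,0.2) {$A$};
 \begin{scope}[shift={(0,0.2)}]
  \draw[thick,fill=black!10] (1,0)--(0.134,0.5)--(0,0.268)--(-1,0)--
    (-0.134,-0.5)--(0,-0.268)--cycle;
  \draw[very thin] (0,0.268)--(1,0)--(-1,0)--(0,-0.268)--cycle;
 \end{scope}
 \node at (0,-0.75) {$X$};
 \begin{scope}[shift={(1.9,0)}] \halfring \node at (0.5,-0.75) {$H$};
 \end{scope}
 \begin{scope}[shift={(3.7,0)}] \halfring \node at (0.5,-0.75) {$H$};
 \end{scope}
 \begin{scope}[shift={(0,-2.25)}]
  \node at (-1.6,0.2) {$B$};
  \begin{scope}[shift={(0,-0.2)}]
   \draw[thick,fill=black!10] (1,0)--(-0.732,1)--(0,0.268)--(0,-0.268)--cycle;
   \draw[very thin] (0,0)--(1,0)--(0,0.268)--(0.134,0.5);
  \end{scope}
  \node at (0,-0.75) {$Y$};
  \begin{scope}[shift={(2.4,0)}]
   \draw[thick,fill=black!10] (90:1.1547)--(210:1.1547)--(330:1.1547)--cycle;
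   \draw[thick,fill=white] (30:0.3094)--(150:0.3094)--(270:0.3094)--cycle;
   \foreach \a in {0,120,240}{
    \draw[very thin,rotate=\a] (150:0.3094)--(90:1.1547)--(30:0.3094)--
      (30:0.5774) (90:1.1547)--(90:0.1547);}
   \node at (0,-0.75) {$Z$};
  \end{scope}
  \begin{scope}[shift={(4,-0.4)}]
   \draw[thick,fill=black!10] (90:1.1547)--(90:0.1547)--(30:0.3094)--
     (30:0.5774)--cycle;
   \draw[very thin] (90:1.1547)--(30:0.3094);
  \end{scope}
  \node at (4.2,-0.75) {$K$};
 \end{scope}
\end{tikzpicture}
\caption{Drums with the same Dirichlet and the same Neumann spectrum. Each
consists of $18$ triangles with angles $15\dg$, $75\dg$, and $90\dg$.}
\label{fig:drums}
\end{figure}

\section{Line gluings and eigenderivative transplantation}\label{sec:lines}

We identify $\R^2$ with $\C$, but regard all vector spaces as real. Let $T$ be
a convex polygon with sides $e_1,e_2,\ldots,e_n$, listed and oriented
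counterclockwise, with indices taken modulo $n$. Let $e^{i\varphi_j}$ be the
direction of $e_j$, let $R_j$ be the reflection in the line through $e_j$, and
let $\alpha_j\in(0,\pi)$ be the interior angle between $e_j$ and $e_{j+1}$.
Then $\varphi_{j+1}-\varphi_j\equiv\pi-\alpha_j$ modulo $2\pi$.

\begin{defn*}
A gluing of $T$ is a finite-dimensional Euclidean space $V$ together with
orthogonal involutions $S_1,S_2,\ldots,S_n$ of $V$. Its spectrum is that of the
form $\int_T|\nabla f|^2$ on
\[
\mathcal H(V)=\{f\in H^1(T;V)\mid S_jf=f\text{ on }e_j\text{ for all }j\}
\subset L^2(T;V).
\]
The line gluing $[\vartheta_1,\vartheta_2,\ldots,\vartheta_n]$ is given by
$V=\C$ and the reflections $S_jz=e^{2i\vartheta_j}\bar z$. Its gaps are the
numbers $\delta_j\in[0,\pi)$ with $\delta_j\equiv\vartheta_j-\vartheta_{j+1}$
modulo $\pi$, and it is called admissible if $\delta_j\le\pi-\alpha_j$ for all
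$j$. Its dual is the line gluing with angles
$\tilde\vartheta_j=-\vartheta_j-\varphi_j$.
\end{defn*}

Gluings are the usual bookkeeping device of the transplantation
method~\cite{OS,BPB,Herbrich}. We write $V\cong V'$ if an orthogonal map
carries the involutions of $V$ to those of $V'$, in which case $V$ and $V'$ are
isospectral. The spectrum of $V\oplus V'$ is the union of the two spectra, with
multiplicities added. A line gluing requires $f$ to map $e_j$ into the line
$e^{i\vartheta_j}\R$, and adding the same constant to all $\vartheta_j$ gives
an isomorphic gluing. The dual of an admissible line gluing has the gaps
$\pi-\alpha_j-\delta_j$. It is therefore admissible as well, and its own dual
is the gluing we started with.

We first describe eigenfunctions without reference to the form. We claim that
$f\in H^1(T;V)$ lies in the $\lambda$-eigenspace of the gluing $V$ if and only
if $\Delta f=\lambda f$ in $T$ and, near each interior point of each side
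$e_j$, it extends to a smooth solution with
\begin{equation}
f\circ R_j=S_jf.\label{eq:reflection}
\end{equation}
Near such a point, the components of an eigenfunction in the $1$-eigenspace and
the $(-1)$-eigenspace of $S_j$ solve a Neumann and a Dirichlet problem,
respectively. Even and odd reflection thus give~\eqref{eq:reflection}.
Conversely, \eqref{eq:reflection} shows that on $e_j$, the function $f$ is
fixed by $S_j$, while its normal derivative is reversed by $S_j$. Hence
$f\in\mathcal H(V)$, and the normal derivative of $f$ is pointwise orthogonal
to every $u\in\mathcal H(V)$. Green's formula yields
\[
\int_T\langle\nabla f,\nabla u\rangle=\lambda\int_T\langle f,u\rangle
\]
for all $u\in\mathcal H(V)$ that vanish near the vertices. These $u$ are dense
in $\mathcal H(V)$. Indeed, any $u\in\mathcal H(V)$ is the $H^1$-limit of the
bounded functions $u\min(1,M/|u|)\in\mathcal H(V)$ as $M\to\infty$. A bounded
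$u$ is in turn the limit of its products with logarithmic cutoffs that rise
from $0$ to $1$ between the distances $\varepsilon^2$ and $\varepsilon$ from
the vertices, since these cutoffs have energy $O(1/|\log\varepsilon|)$. This
proves the claim.

Now let $f$ be an eigenfunction of an admissible line gluing with eigenvalue
$\lambda=k^2$, where $k>0$. We define its transplant by
\begin{equation}
\tilde f=\overline{Df},\qquad\text{where}\quad
D=\partial_x+i\partial_y=2\partial_{\bar z}.\label{eq:transplant}
\end{equation}
Clearly, $\Delta\tilde f=\lambda\tilde f$. If we place the origin on $e_j$,
then \eqref{eq:reflection} reads
$f(e^{2i\varphi_j}\bar z)=e^{2i\vartheta_j}\overline{f(z)}$. Applying
$2\partial_z$ to both sides, we find
\[
e^{-2i\varphi_j}\,(Df)\circ R_j=e^{2i\vartheta_j}\,\overline{Df},
\qquad\text{that is,}\qquad
\tilde f\circ R_j=e^{2i\tilde\vartheta_j}\,\overline{\tilde f}.
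\]
Thus, $\tilde f$ is smooth up to the boundary away from the vertices, and it
satisfies~\eqref{eq:reflection} for the dual gluing.

The main point is that $\tilde f$ is of class $H^1$ near the vertices, and this
is where admissibility enters. Consider the vertex between $e_j$ and $e_{j+1}$,
and write $\alpha=\alpha_j$ and $\delta=\delta_j$. We use polar coordinates
$(r,\theta)$ at this vertex, with $\theta=0$ on $e_{j+1}$ and $\theta=\alpha$
on $e_j$. We choose $r_0\le1/k$ smaller than the distance from the vertex to
the other sides. For $m\in\mathbb Z$, let
\[
\nu_m=\frac{\delta+m\pi}{\alpha}\qquad\text{and}\qquad
\psi_m(\theta)=e^{i(\vartheta_{j+1}+\nu_m\theta)}.
\]
Each $\psi_m$ obeys~\eqref{eq:reflection} on both sides of the corner. The
quotient $f/\psi_0$ therefore turns into its complex conjugate under
$\theta\mapsto-\theta$ and under $\theta\mapsto2\alpha-\theta$. Hence it
extends to a smooth function on $0<r\le r_0$ that is $2\alpha$-periodic in
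$\theta$ and has real Fourier coefficients. In other words,
\[
f(r,\theta)=\sum_{m\in\mathbb Z}f_m(r)\psi_m(\theta)
\]
with real functions $f_m$. These and their derivatives decay faster than any
power of $|m|$, locally uniformly in $0<r\le r_0$. In particular, we may
differentiate term by term, so $f_m$ solves Bessel's equation of order
$|\nu_m|$ in the variable $kr$. As $f\in H^1$, the integral
$\int_0^{r_0}f_m'(r)^2\,r\,dr$ is finite, which excludes the Bessel function of
the second kind. Thus, $f_m(r)$ is a multiple of $J_{|\nu_m|}(kr)$.

In our coordinates,
$D=e^{i(\theta+\varphi_{j+1})}(\partial_r+ir^{-1}\partial_\theta)$, and the
recurrence relations for Bessel functions give
\[
\Big(\partial_r-\frac{\nu}{r}\Big)J_{|\nu|}(kr)=
\begin{cases}
-kJ_{\nu+1}(kr)&\text{if }\nu\ge0,\\
\phantom{-}kJ_{|\nu|-1}(kr)&\text{if }\nu<0.
\end{cases}
\]
The order on the right-hand side equals $|\nu+1|$ unless $-1<\nu<0$. Since
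$0\le\delta\le\pi-\alpha$, we have $\nu_0\ge0$ and $\nu_{-1}\le-1$, so none of
the $\nu_m$ lies in this interval. Setting $\mu_m=|\nu_m+1|$, we obtain
\begin{equation}
Df=\sum_{m\in\mathbb Z}b_m\,h_m(r)\,e^{i(\theta+\varphi_{j+1})}\psi_m(\theta),
\qquad\text{where}\quad h_m(r)=\frac{J_{\mu_m}(kr)}{J_{\mu_m}(kr_0)},
\label{eq:series}
\end{equation}
and where the numbers $b_m=f_m'(r_0)-\nu_mf_m(r_0)/r_0$ decay faster than any
power of $|m|$. For $0<x\le1$ and $\mu\ge0$, the power series of $J_\mu(x)$
alternates with decreasing terms, whence
\[
\frac34\cdot\frac{(x/2)^\mu}{\Gamma(\mu+1)}\le J_\mu(x)\le
\frac{(x/2)^\mu}{\Gamma(\mu+1)}.
\]
Thus, $h_m$ is well-defined, and $0\le h_m\le4/3$ on $(0,r_0]$. Moreover, the
first recurrence relation shows that $r_0h_m'(r_0)\le\mu_m$. We multiply
Bessel's equation by $h_m$ and integrate by parts to get
\[
\int_0^{r_0}\Big(h_m'(r)^2+\frac{\mu_m^2}{r^2}h_m(r)^2\Big)r\,dr
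=r_0h_m'(r_0)+k^2\int_0^{r_0}h_m(r)^2\,r\,dr\le\mu_m+1.
\]
The energy of the $m$th term of~\eqref{eq:series} on the sector $r<r_0$ is
therefore at most $\alpha b_m^2(\mu_m+1)$, and the series converges absolutely
in $H^1$ of this sector. Hence $\tilde f\in H^1(T;\C)$, and $\tilde f$ lies in
the $\lambda$-eigenspace of the dual gluing.

Transplanting twice gives
$(\partial_x-i\partial_y)(\partial_x+i\partial_y)f=-\lambda f$, and the two
gluings play symmetric roles. Therefore, \eqref{eq:transplant} is a real-linear
bijection between their $\lambda$-eigenspaces. Lastly, an eigenfunction with
$\lambda=0$ is a constant that lies on all the lines $e^{i\vartheta_j}\R$. We
summarize our findings.

\begin{thm}\label{thm:dual}
An admissible line gluing of a convex polygon and its dual have the same
positive eigenvalues with the same multiplicities. They are isospectral if each
of them involves at least two different lines.
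\end{thm}

Two special cases are familiar. If all gaps vanish, then Theorem~\ref{thm:dual}
says that the positive Dirichlet and Neumann eigenvalues of $T$ together make
up its spectrum on $1$-forms. If each gap is half the exterior angle, then
\eqref{eq:transplant} is essentially the Dirac operator with the infinite mass
boundary condition of~\cite{BM}, for which the role of convex corners is known
from~\cite{LTOB}. Our examples divide the exterior angles unevenly.

\section{Tiled drums with different numbers of holes}\label{sec:drums}

We say that a drum $\Omega$ is tiled by $T$ if it is divided into
non-overlapping tiles $g_1T,g_2T,\ldots,g_NT$, with Euclidean isometries $g_p$,
such that each side $g_pe_j$ either lies on $\partial\Omega$ or is shared with
a tile $g_qT$ for which $g_q=g_pR_j$. Let $V_\Omega$ be the gluing on $\R^N$ in
which $S_j$ fixes the $p$th basis vector in the first case, and swaps the $p$th
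and $q$th basis vectors in the second. A function that is of class $H^1$ on
each tile lies in $H^1(\Omega)$ precisely if its traces agree along the shared
sides. Thus, $f\mapsto(f\circ g_p)_{p=1}^N$ identifies the Neumann problem on
$\Omega$ with that of the gluing $V_\Omega$. A Dirichlet condition on $g_pe_j$
is imposed by changing the $p$th diagonal entry of $S_j$ from $1$ to $-1$.

For any gluing $V$, let $V^-$ be obtained by replacing each $S_j$ by $-S_j$.
Let $E$ be the diagonal matrix whose $p$th entry is $1$ or $-1$ according as
$g_p$ preserves or reverses orientation. Since neighboring tiles have opposite
orientations, the pure Dirichlet problem on $\Omega$ has the involutions
$-ES_jE$. Its spectrum is therefore that of $V_\Omega^-$. If $V$ is a line
gluing, then passing to $V^-$ turns all lines by $90\dg$, so $V^-\cong V$.

We now describe the polygons in Figure~\ref{fig:drums}. Let
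$t=\tan15\dg=2-\sqrt3$. Let $X$ be the hexagon and $Y$ be the quadrilateral
with consecutive vertices
\begin{align*}
X\colon\quad&(1,0),\ (\tfrac t2,\tfrac12),\ (0,t),\ (-1,0),\
(-\tfrac t2,-\tfrac12),\ (0,-t),\\
Y\colon\quad&(1,0),\ (t-1,1),\ (0,t),\ (0,-t).
\end{align*}
Let $\Lambda$ be an open equilateral triangle with sides of length $2$ and
center $0$, and let $Z=\Lambda\setminus(-t\overline\Lambda)$. An axis of
symmetry of $\Lambda$ cuts $Z$ into two congruent hexagons, one of which we
call $H$. The three axes cut $Z$ into six congruent quadrilaterals, one of
which we call $K$. Placing these polygons side by side, we form the drums
\[
A=X\sqcup H\sqcup H\qquad\text{and}\qquad B=Y\sqcup Z\sqcup K.
\]

\begin{thm}\label{thm:holes}
The drums $A$ and $B$ have the same Dirichlet spectrum and the same Neumann
spectrum, although $A$ has no hole and $B$ has one.
\end{thm}

Let $T$ be the triangle with vertices $(0,0)$, $(1,0)$, and $(0,t)$. We let
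$e_1$ be its long leg, $e_2$ its hypotenuse, and $e_3$ its short leg, so that
\[
(\varphi_1,\varphi_2,\varphi_3)=(0\dg,165\dg,270\dg)\qquad\text{and}\qquad
(\alpha_1,\alpha_2,\alpha_3)=(15\dg,75\dg,90\dg).
\]
The line gluing $L=[0\dg,60\dg,0\dg]$ has the gaps $(120\dg,60\dg,0\dg)$. It is
admissible since the exterior angles are $(165\dg,105\dg,90\dg)$. Its dual is
$\tilde L=[0\dg,135\dg,90\dg]$, and the two are isospectral by
Theorem~\ref{thm:dual}. They are not isomorphic, for $S_2S_3$ has order $3$ in
$L$ and order $4$ in $\tilde L$. We will see that $V_A$ and $V_B$ differ
exactly by these two summands. In what follows, $\one$ denotes the space $\R$
with trivial action.

We begin with $X$ and $Y$. The hexagon $X$ is tiled by $T$, $R_3T$, $R_1R_3T$,
and $R_1T$, which form a rhombus, together with $R_2T$ and $R_1R_3R_2T$. If the
basis vectors $x_1,x_2,\ldots,x_6$ of $V_X$ belong to the tiles in this order,
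then
\[
S_1=(1\,4)(2\,3),\qquad S_2=(1\,5)(3\,6),\qquad S_3=(1\,2)(3\,4).
\]
These involutions permute the vectors $x_1+x_3$, $x_2+x_4$, and $x_5+x_6$.
Namely, $S_1$ and $S_3$ swap the first and the second, while $S_2$ swaps the
first and the third. The span of the three vectors thus splits into a fixed
line and a plane, on which $S_1=S_3$ and $S_2$ are reflections in two lines
that meet at $60\dg$. In other words, it is isomorphic to $\one\oplus L$. Its
orthogonal complement $W$ has the orthogonal basis $d_1=x_1-x_3$,
$d_2=x_2-x_4$, $d_3=x_5-x_6$. On $W$, the involutions $S_1$, $S_2$, and $S_3$
are the reflections with normal vectors
\[
d_1+d_2,\qquad d_1-d_3,\qquad d_1-d_2.
\]
The quadrilateral $Y$ is tiled by $R_1T$, $T$, $R_2T$, and $R_2R_3T$. With
corresponding basis vectors $y_1,y_2,y_3,y_4$, we have $S_1=(1\,2)$,
$S_2=(2\,3)$, and $S_3=(3\,4)$. These involutions fix $y_1+y_2+y_3+y_4$. On its
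orthogonal complement, they are the reflections with normal vectors
\[
y_2-y_1,\qquad y_2-y_3,\qquad y_4-y_3.
\]
Both triples of normal vectors are bases of the respective spaces. In both of
them, the first and the third vector are orthogonal, and the second makes an
angle of $60\dg$ with each of the others. After normalization, the triples are
therefore related by an orthogonal map. Hence $V_Y\cong\one\oplus W$, and
\begin{equation}
V_X\cong V_Y\oplus L.\label{eq:XY}
\end{equation}

Next, we consider $Z$, $H$, and $K$. The vertices of $K$ are a vertex of
$\Lambda$, the midpoint of a side of the hole, a vertex of the hole, and the
midpoint of a side of $\Lambda$. Its angles at the two midpoints are right
angles, and its sides have the lengths
\[
\frac{2-t}{\sqrt3}=1,\qquad t,\qquad\frac{1-2t}{\sqrt3}=t,\qquad1.
\]
Thus, $K$ is a kite made of two mirror-image copies of $T$ that share their
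hypotenuse. The long leg of the first copy and the short leg of the second lie
on two axes of $\Lambda$, and the other two legs lie on $\partial Z$. The
reflections $s$ and $s'$ in these two axes generate the symmetry group $G$ of
$\Lambda$, which is dihedral of order $6$. Any orthogonal representation $U$ of
$G$ gives a gluing $\mathcal K(U)$ on $U\oplus U$ by means of
\[
S_1=\begin{pmatrix}s&0\\0&1\end{pmatrix},\qquad
S_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
S_3=\begin{pmatrix}1&0\\0&s'\end{pmatrix},
\]
and this construction respects isomorphisms and direct sums. The irreducible
representations of $G$ are $\one$, the sign representation $\epsilon$, and a
$2$-dimensional representation $U_2$. Clearly, $V_K=\mathcal K(\one)$. The
hexagon $H$ is the chain of kites $K$, $s'K$, $s'sK$. Its gluing comes from the
permutation representation with $s'=(1\,2)$ and $s=(2\,3)$, which is
$\one\oplus U_2$. The ring $Z$ consists of the kites $\gamma K$ with
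$\gamma\in G$, where $\gamma K$ is adjacent to $\gamma sK$ and $\gamma s'K$.
Its gluing comes from the regular representation, which is
$\one\oplus\epsilon\oplus U_2\oplus U_2$. Moreover, the involutions of
$\tilde L$ have the matrices
\[
S_1=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
S_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
S_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
with respect to the orthonormal basis $(i,-1)$ of $\C$, so
$\tilde L\cong\mathcal K(\epsilon)$. Comparing summands, we find
\begin{equation}
V_Z\oplus V_K\cong V_H\oplus V_H\oplus\tilde L.\label{eq:ZK}
\end{equation}

Let $C=V_Y\oplus V_H\oplus V_H$. Then \eqref{eq:XY} and \eqref{eq:ZK} give
\[
V_A\cong C\oplus L\qquad\text{and}\qquad V_B\cong C\oplus\tilde L.
\]
As $L$ and $\tilde L$ are isospectral, $A$ and $B$ have the same Neumann
spectrum. Reversing the signs of all involutions yields
$V_A^-\cong C^-\oplus L$ and $V_B^-\cong C^-\oplus\tilde L$, so the Dirichlet
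spectra agree as well. This proves Theorem~\ref{thm:holes}.

As a check, both drums have area $9t$ and perimeter $10+10t+2\sqrt{1+t^2}$. The
angles of their components, and the contributions to the sum
in~\eqref{eq:heat}, are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|r}
 &\text{angles in degrees}&\sum(\pi/\alpha_j-\alpha_j/\pi)\\ \hline
X&45,\ 90,\ 225,\ 45,\ 90,\ 225&48/5\\
H&30,\ 90,\ 300,\ 150,\ 90,\ 60&54/5\\ \hline
Y&45,\ 15,\ 225,\ 75&86/5\\
Z&60,\ 60,\ 60,\ 300,\ 300,\ 300&24/5\\
K&30,\ 90,\ 150,\ 90&46/5
\end{array}
\]
Thus, \eqref{eq:heat} equals $13/10$ for both $A$ and $B$. We also note that
taking $h-j$ copies of $A$ and $j$ copies of $B$ for $j=0,1,\ldots,h$ gives
mutually isospectral drums with $0,1,\ldots,h$ holes.

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.1,line join=round]
 \fill[black!10] (-2,0)--(-1,1)--(1,1)--(2,0)--(1,-1)--(-1,-1)--cycle;
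 \draw[very thin] (-2,0)--(2,0);
 \draw[very thick,dashed] (-2,0)--(-1,1)--(1,1)--(2,0);
 \draw[very thick] (2,0)--(1,-1)--(-1,-1)--(-2,0);
 \node at (0,-1.4) {$P_\ell$};
 \begin{scope}[shift={(5.5,0)}]
  \fill[black!10] (-2,-1)--(2,-1)--(1,0)--(2,1)--(-2,1)--(-1,0)--cycle;
  \draw[very thin] (-1,0)--(1,0);
  \draw[very thick] (2,1)--(-2,1)--(-1,0) (2,-1)--(1,0);
  \draw[very thick,dashed] (-1,0)--(-2,-1)--(2,-1) (1,0)--(2,1);
  \node at (0,-1.4) {$Q_\ell$};
 \end{scope}
\end{tikzpicture}
\caption{Isospectral hexagons. Solid sides carry Dirichlet conditions, and
dashed sides carry Neumann conditions.}
\label{fig:hexagons}
\end{figure}

If mixed conditions are allowed, then Theorem~\ref{thm:dual} produces connected
examples directly. For $\ell>0$, consider the hexagons
\[
P_\ell=\{|y|<1,\ |x|<\ell+1-|y|\}\qquad\text{and}\qquad
Q_\ell=\{|y|<1,\ |x|<\ell+|y|\}
\]
shown in Figure~\ref{fig:hexagons}. We impose Dirichlet conditions on the three
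lower sides of $P_\ell$, and on the top, upper left, and lower right sides of
$Q_\ell$. All other sides carry Neumann conditions.

Let $T$ now be the upper half of $P_\ell$, a trapezoid with long base $e_1$ and
short base $e_3$. Its sides have the directions $(0\dg,135\dg,180\dg,225\dg)$,
and its exterior angles are $(135\dg,45\dg,45\dg,135\dg)$. With respect to the
basis $(1,i)$, the reflections in the lines at $0\dg$ and $90\dg$ are
$\diag(1,-1)$ and $\diag(-1,1)$, while the reflection in the line at $45\dg$
swaps the basis vectors. Hence $[45\dg,0\dg,0\dg,0\dg]$ describes two copies of
$T$ joined along $e_1$, with Neumann conditions on the first copy and Dirichlet
conditions on the second. This is the problem on $P_\ell$. The gaps are
$(45\dg,0\dg,0\dg,135\dg)$, so the gluing is admissible. Its dual is
\[
[135\dg,45\dg,0\dg,135\dg]\cong[0\dg,90\dg,45\dg,0\dg].
\]
The latter describes two copies of $T$ joined along $e_3$, with Dirichlet
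conditions on the side $e_2$ of the first copy and on the sides $e_1$ and $e_4$
of the second. This is the problem on $Q_\ell$, and Theorem~\ref{thm:dual}
gives the following.

\begin{thm}\label{thm:hexagons}
With these boundary conditions, the convex hexagon $P_\ell$ and the non-convex
hexagon $Q_\ell$ are isospectral for every $\ell>0$.
\end{thm}

\section{An obstruction to ordinary transplantation}\label{sec:obstruction}

The gluings used above are not isomorphic, but this alone does not exclude a
transplantation based on some other way of cutting the drums into pieces. We
therefore work with a notion that does not refer to a tiling.

\begin{defn*}
Two drums $\Omega$ and $\Omega'$ with given boundary conditions are
transplantable if there is an invertible operator
$\Phi\colon L^2(\Omega)\to L^2(\Omega')$ that maps each eigenspace onto the
eigenspace with the same eigenvalue, and that has the form
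\begin{equation}
\Phi f=\sum_{p=1}^Nc_p\,\chi_p\cdot(f\circ g_p).\label{eq:ordinary}
\end{equation}
Here, $c_p\in\R$, $g_p$ is a Euclidean isometry, and $\chi_p$ is the indicator
function of a measurable subset of $\Omega'\cap g_p^{-1}\Omega$.
\end{defn*}

This includes the transplantations between plane domains
in~\cite{BCDS,Chapman,LPP,Herbrich}, and hence the plane examples that arise
from Sunada's method and its extension in~\cite{BPB}.

\begin{thm}\label{thm:obstruction}
The drums $A$ and $B$ are not transplantable, either for Dirichlet or for
Neumann conditions. The hexagons $P_\ell$ and $Q_\ell$ of
Theorem~\ref{thm:hexagons} are not transplantable for any $\ell>0$.
\end{thm}

Let $\Dom(\Omega)$ be the domain of the self-adjoint operator $\Delta$ on
$\Omega$, and let $d(\Omega)$ be the codimension of the subspace
$\{f\in\Dom(\Omega)\mid\nabla f\in L^6\}$ in $\Dom(\Omega)$. We first show that
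transplantable drums have the same value of $d$. The operator $\Phi$ is
bounded, and it intertwines the two resolvents $(1+\Delta)^{-1}$ on the span of
the eigenfunctions, hence everywhere. Being invertible, it maps $\Dom(\Omega)$
onto $\Dom(\Omega')$.

Let $f\in\Dom(\Omega)$, extended by zero to the plane, so that
$\Phi f\in H^1(\Omega')$. Away from the closed null set
$\bigcup_pg_p^{-1}\partial\Omega$, each $f\circ g_p$ is locally of class $H^1$.
We divide $\Omega'$ into finitely many measurable sets on which all $\chi_p$
are constant. On each of them, $\Phi f$ agrees with a fixed linear combination
of the functions $f\circ g_p$. Two Sobolev functions have the same gradient
almost everywhere on the set where they agree~\cite[Lemma~7.7]{GilTru}, and
therefore
\[
|\nabla\Phi f|\le\sum_{p=1}^N|c_p|\,\chi_p\cdot(|\nabla f|\circ g_p)
\qquad\text{almost everywhere.}
\]
In particular, $\nabla f\in L^6$ implies $\nabla\Phi f\in L^6$, so
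$d(\Omega')\le d(\Omega)$. The adjoint of $\Phi$ is again invertible, of the
form~\eqref{eq:ordinary}, and intertwines the resolvents. This gives the
opposite inequality.

The number $d(\Omega)$ can be read off from the corners. The exponents of a
corner with angle $\alpha$ are the numbers $m\pi/\alpha$ if its two sides carry
the same condition, and $(m-\frac12)\pi/\alpha$ otherwise, where
$m=1,2,\ldots$. Each exponent $\nu$ gives a harmonic function
$r^\nu\sin\nu\theta$ or $r^\nu\cos\nu\theta$ that satisfies the boundary
conditions near the corner. Its product with a smooth radial cutoff lies in
$\Dom(\Omega)$. By Grisvard's theorem~\cite[Section~2.4]{Grisvard}, every
element of $\Dom(\Omega)$ is the sum of a function in $H^2(\Omega)$ and a
linear combination of these products with $\nu<1$. The gradient of a function
in $H^2(\Omega)$ lies in $L^6$ by Sobolev's embedding theorem. The gradient of
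the linear combination lies in $L^6$ precisely if only exponents with
$6(\nu-1)>-2$ occur in it. Thus, $d(\Omega)$ is the total number of exponents
$\nu\le2/3$ at the corners of $\Omega$.

In $A$ and $B$, such exponents occur only at the corners of $300\dg$, each of
which contributes $\nu=3/5$. Hence $d(A)=2$ and $d(B)=3$ for both boundary
conditions. The corners of $P_\ell$ have smallest exponents $1$ and $4/3$, so
$d(P_\ell)=0$. The boundary condition changes at both $270\dg$ corners of
$Q_\ell$, each of which contributes $\nu=1/3$, so $d(Q_\ell)=2$. This proves
Theorem~\ref{thm:obstruction}.

Finally, the exponents show how the transplantation~\eqref{eq:transplant} gets
around this obstruction. At the $75\dg$ corner of the triangle in
Section~\ref{sec:drums}, the gluing $L$ has $\nu_{-1}=-8/5$. Differentiation
turns the corresponding term of size $r^{8/5}$, which belongs to the $225\dg$
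corners of $X$, into a term of size $r^{3/5}$, which belongs to the corners of
the hole in $Z$.

\end{document}
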